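# Which Sample Complexities Can a Distribution Distance Have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many samples are needed to decide whether two distributions $p,q$ on $n$ symbols are close in a distance $d_1$ or far in a distance $d_2$? Daskalakis, Kamath, and Wright studied this question for five standard distances. We answer it, at fixed thresholds, for every $d_1$ and every continuous $d_2$ satisfying the data-processing inequality. Apart from countably many transition points:

- **Identity testing** takes either $\Theta(n^{1-1/k})$ samples for an integer $k\ge2$, or $n^{1-o(1)}$ samples. Here $k$ is the number of likelihood-ratio moments needed to separate the hypotheses, and every $k$ occurs.
- **Equivalence testing** takes $\Theta(n/\log n)$ samples as soon as a single pair $p\ne q$ counts as close, and $\Theta(n^{2/3})$ otherwise.

We also show that strongly sublinear tolerance requires the close pairs to have bounded $\chi^2$-divergence. For $f$-divergences of polynomial growth, we sharpen $n^{1-o(1)}$ to $\Theta(n/\log n)$ and give matching bounds for each reference distribution whose probabilities are all small.

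## 1 Introduction

A useful goodness-of-fit test should forgive small errors in a model and detect large ones. This requires two choices of distance, which lead to the following problems. Call a pair $(p,q)$ *close* if $d_1(p,q)\le\varepsilon_1$ and *far* if $d_2(p,q)\ge\varepsilon_2$.

> **Identity testing.** The tester knows $q$ on $[n]$ and samples $p$. It must accept close pairs and reject far pairs, each with probability at least $2/3$.

> **Equivalence testing.** The requirement is the same, but $q$ is also available only through samples.

Daskalakis, Kamath, and Wright [DKW18] tabulated these problems for total variation, Hellinger, KL, $\chi^2$, and $\ell_2$. They found abrupt transitions. For example, tolerance in $\chi^2$ is possible with $O(\sqrt n)$ samples, while tolerance in KL can require $\Omega(n/\log n)$. Their guiding question was which distances admit *strongly sublinear* testers, meaning $O(n^{1-\gamma})$ samples for some $\gamma>0$. We give a general criterion, and it also determines the exponent.

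By a **distance** we mean any $[0,\infty]$-valued function of pairs of distributions on finite sets that vanishes when $p=q$ and does not increase when the same channel (randomized map) is applied to both. Examples include all $f$-divergences $d_f(p,q)=\sum_iq_if(p_i/q_i)$, all Rényi divergences, and any minimum or maximum of these.

A real-valued distance is **continuous** if, for every $\eta>0$, there is a $\delta>0$ such that moving $p$ and $q$ by at most $\delta$ in total variation changes the distance by at most $\eta$, whatever the domain size.

Throughout, $d_1$ is an arbitrary distance and $d_2$ is a continuous one. This loses nothing for $f$-divergences, since any other $f$-divergence in the role of $d_2$ makes testing impossible (Proposition 2). The thresholds $\varepsilon_1\ge0$ and $\varepsilon_2>0$ are fixed. Constants may depend on them and on the distances.

### 1.1 Results

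When $p\ll q$, the *$j$th moment* of the pair is $\sum_iq_i(p_i/q_i)^j$. Using such pairs, on finite sets of any size, define
$$
\beta_k=\sup\{d_2(p,q):\ (p,q)\text{ has the same first $k$ moments as some close pair}\}.
$$
Let $\beta_\infty=\lim_k\beta_k$, and let $\beta_*$ be the supremum of $d_2$ over all close pairs. These numbers do not depend on $n$, and
$$
\max d_2=\beta_1\ge\beta_2\ge\cdots\ge\beta_\infty\ge\beta_*.
$$
If $\varepsilon_2>\beta_1$, no pair is far. If $\varepsilon_2<\beta_*$, the hypotheses overlap for large $n$. Our main theorems describe the range in between.

**Theorem 1 (Identity testing).** *The sample complexity of identity testing is*

- *$\Theta(n^{1-1/k})$ if $\beta_k<\varepsilon_2<\beta_{k-1}$, where $k\ge2$;*
- *at least $n^{1-o(1)}$ and at most $O(n/\log n)$ if $\beta_*<\varepsilon_2<\beta_\infty$.*

Every $k\ge2$ occurs for some pair of $f$-divergences (Appendix B).

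**Theorem 2 (Equivalence testing).** *Let $\beta_*<\varepsilon_2<\beta_1$. The sample complexity of equivalence testing is $\Theta(n/\log n)$ if some pair $p\ne q$ is close, and $\Theta(n^{2/3})$ otherwise.*

For example, $\Omega(n/\log n)$ samples are needed to distinguish distributions that agree within a factor $1.01$ at every symbol from distributions at total variation distance $0.99$.

**Theorem 3 (The role of $\chi^2$).** *Let $\chi^*$ be the supremum of $d_{\chi^2}$ over close pairs. If $\chi^*=\infty$, then $\beta_\infty=\beta_1$. Otherwise,*
$$\beta_2=\sup\{d_2(p,q):d_{\chi^2}(p,q)\le\chi^*\}.$$
*For $d_2=d_{\rm TV}$, a strongly sublinear identity tester exists for some $\varepsilon_2<1$ if and only if $\chi^*<\infty$.*

In this sense, the choice of $\chi^2$-tolerance in [ADK15] was forced.

Daskalakis, Kamath, and Wright also ask for bounds that depend on the particular reference $q$. Let $d_1=d_f$ and $\varepsilon_1>0$, where $f:(0,\infty)\to[0,\infty)$ is convex, $f(1)=0$, and
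$$
f(r)=o(r^{K+1})\quad\text{as }r\to\infty \tag{1}
$$
for an integer $K\ge1$.

At sample size $m\ge3$, give symbol $i$ *order* $\infty$ if $q_i\ge1/(m\log m)$. Otherwise its order is the largest $k\in\{1,\ldots,K\}$ with $m^kq_i^{k-1}\ge1$. The *profile* $w(q,m)=(w_1,\ldots,w_K,w_\infty)$ lists the $q$-mass of each order.

Define $\beta(w)$ like $\beta_k$, but with both pairs divided into blocks of $q$-masses $w_1,\ldots,w_K,w_\infty$. The two pairs must share $k$ moments on block $k$ and coincide on block $\infty$. Section 4.2 gives the formal definition.

**Theorem 4 (Instance-by-instance bounds).** *In this setting, for every $\eta>0$ there is a constant $C$ such that, for all $q$ and all $m\ge C$:*

1. *If $\varepsilon_2\ge\beta(w(q,m))+\eta$, then $Cm$ samples suffice to test identity to $q$.*
2. *If $\varepsilon_2\le\beta(w(q,m))-\eta$ and $\max_iq_i\le1/C$, then $m/C$ samples do not suffice.*

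When both distances are total variation, we can take $K=1$, and $\beta(w)=\min\{1,\varepsilon_1+w_1\}$ (Appendix B). The relevant sample size is then the one at which the symbols lighter than $1/(m\log m)$ have total mass $\varepsilon_2-\varepsilon_1$.

**Corollary 1.** *Under the assumptions of Theorem 4, $\beta_\infty=\beta_K$, and identity testing takes $\Theta(n/\log n)$ samples whenever $\beta_*<\varepsilon_2<\beta_K$.*

| Tolerance $d_1$ | Identity | Equivalence |
|---|---|---|
| TV, Hellinger, KL, reverse KL, reverse $\chi^2$, Rényi of order $0<\alpha<2$ | $\Theta(n/\log n)$ | $\Theta(n/\log n)$ |
| $\chi^2$ | $\Theta(\sqrt n)$ | $\Theta(n/\log n)$ |
| Rényi, integer $\alpha\ge2$ | $\Theta(n^{1-1/k})$ with $k\le\alpha$ | $\Theta(n/\log n)$ |
| Rényi, noninteger $\alpha>2$ | $\Theta(n^{1-1/k})$ with $k<\alpha$, or $\Theta(n/\log n)$ | $\Theta(n/\log n)$ |

*Table 1. The entries hold for every continuous $d_2$, every $\varepsilon_1>0$, and every $\varepsilon_2\in(\beta_*,\beta_1)$ other than the values $\beta_k$. For integer $\alpha\ge2$, the $\alpha$th moment determines the divergence, so $\beta_\alpha=\beta_*$.*

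#### 1.1.1 Comments on the Proofs

Collision counts reveal only noisy, damped versions of the moments. The moments may grow with $n$, and $d_1$ need not be continuous or convex, so we cannot simply pass to a limit. Our main step turns approximate agreement of damped moments into *exact* agreement of moments. It changes the close pair only by a channel, so the pair stays close for every possible $d_1$.

The $n/\log n$ lower bounds come from an interpolation lemma. It extends agreement of finitely many moments to agreement of $\log n$ moments, at an arbitrarily small cost in the distances.

#### 1.1.2 Comments on Scope

We do not determine the complexity at the transition points, or its dependence on thresholds that vanish with $n$. Our bounds count samples only, since an arbitrary distance need not be computable. The $\ell_2$ distance violates data processing and is not covered.

### 1.2 Related Work

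The closest work is [DKW18], which builds on the $\chi^2$-tolerant tester of [ADK15]. Its lower bounds for KL-tolerant identity testing and $\chi^2$-tolerant equivalence testing hold at particular constant thresholds. Without tolerance, the $n^{2/3}$ complexity of equivalence testing is due to [BFRSW13, Val11, CDVV14].

For total variation, the $n/\log n$ phenomenon was discovered in [VV11a, VV11b] and refined in [JHW18]. Canonne, Jain, Kamath, and Li [CJKL22] determine the dependence on both thresholds, and on $q$, up to logarithmic factors. Kania, Manole, Wasserman, and Balakrishnan [KMWB25] study tolerance in norms for Gaussian and smooth models. Instance-optimal testing without tolerance is treated in [VV17, Zha26].

The exponents $1-1/k$ are familiar from estimating frequency moments and Rényi entropy [BKS01, AOST17]. Integer and noninteger orders also behave differently there [AOST17, Wan26]. Theorem 1 shows that, away from the transition points, our distances produce no other exponent below one.

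We use several established techniques. Splitting symbols into cells comes from [DK16, Gol16]. Lower bounds by moment matching and unnormalized Poisson priors follow [RRSS09, Val11, VV11a, WY16]. Representing a pair by the distribution of its likelihood ratio goes back to the comparison of experiments [Bla51].

### 1.3 Organization

Section 2 sets up notation. Section 3 gives the strongly sublinear testers, and Section 4 gives the testers that use estimation. Section 5 contains the lower bounds and the proof of Theorem 3.

## 2 Preliminaries

All measures of likelihood ratios are finitely supported on $[0,\infty)$. We write $\nu(g)=\int g\,d\nu$, so $\nu(1)$ is the mass of $\nu$. Logarithms are natural, and $0^0=1$.

Associate with a pair the probability measure
$$\mu_{p,q}=\sum_{i:q_i>0}q_i\,\delta_{p_i/q_i}.$$
Merging symbols with equal likelihood ratio can be undone by a channel. Hence every distance depends only on $\mu_{p,q}$, and we write $d(\mu)$.

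A **law** is a probability measure of mean one. Laws are exactly the measures of pairs with $p\ll q$. For a law, $d_f(\mu)=\mu(f)$ and $d_{\rm TV}(\mu)=\mu((1-r)_+)$.

For a signed measure $\sigma$, put
$$\|\sigma\|=\sup_{t\ge0}\frac{|\sigma(\min\{r,t\})|}{1+t}.$$
We often use the following observation. If two probability measures dominate a common measure of mass at least $1-\theta$, then they are within $\theta$ in this seminorm.

The next two propositions are proved in Appendix A.

**Proposition 1.** *There is a nondecreasing function $\omega$, tending to zero at zero, such that $|d_2(\mu)-d_2(\mu')|\le\omega(\|\mu-\mu'\|)$ for the measures of any two pairs.*

**Proposition 2.** *If $f(0)$ and $\lim_{r\to\infty}f(r)/r$ are finite, then $d_f$ is continuous. Otherwise, with $d_2=d_f$ and $n\ge2$, no finite number of samples suffices in the worst case over $q$.*

Consider the channel that retains each symbol with $q_i>0$ with probability $1-\theta$ and sends everything else to one *junk* symbol. It turns any pair into a law within $\theta$ of its original measure. Together with Proposition 1, this gives $\beta_k\ge\beta_*$. It also shows that $\beta_1$ is the value of $d_2$ on disjointly supported pairs. This is the maximum of $d_2$ by data processing.

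For $s\in[0,1]$, let $D_s$ be the push-forward under $r\mapsto1+s(r-1)$. It multiplies $\nu((r-1)^j)$ by $s^j$. On laws, it is the channel that replaces its input by a fresh sample from $q$ with probability $1-s$, and $\|D_s\mu-\mu\|\le2(1-s)$. A channel may also choose $s$ at random and reveal it. This proves the following.

**Fact 1.** *If $\mu$ is a close law, then every finite mixture of the laws $D_s\mu$ is close.*

Our testers draw a Poisson number of samples, which makes the symbol counts independent. Truncating this number at $100$ times its mean adds at most $0.01$ to the error.

## 3 Upper Bounds for Identity Testing

The goal of this section is the following bound.

**Theorem 5.** *If $k\ge2$ and $\varepsilon_2>\beta_k$, then $O(n^{1-1/k})$ samples suffice for identity testing.*

### 3.1 From Approximate to Exact Moments

For an integer $K\ge1$ and $\theta\in(0,1)$, define
$$
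S=\frac1{K+1}\sum_{s\in\{0,1/K,\ldots,1\}}D_s,\qquad T=(1-\theta)I+\theta S.
$$
The first lemma says that the moments of $S\nu$ can be adjusted independently. The permitted adjustments are proportional to the moments' sizes, however large these are.

**Lemma 1.** *There is a $c_K>0$ with the following property. If $\nu\ge0$ and $|b_j|\le c_K\nu(|r-1|^j)$ for $0\le j\le K$, then some measure $\nu'\ge0$ satisfies*
$$\nu'((r-1)^j)=(S\nu)((r-1)^j)+b_j\qquad(0\le j\le K).$$

*Proof.* Invert the Vandermonde matrix on $\{0,1/K,\ldots,1\}$ to obtain numbers $v_j(s)$ with $\sum_sv_j(s)s^l=\mathbf 1_{j=l}$ for $0\le j,l\le K$. Put $\gamma_j=b_j/\nu(|r-1|^j)$, reading $0/0$ as zero. Set
$$
\nu'=\sum_sD_s\left[\left(\frac1{K+1}+\sum_{j=0}^K\gamma_jv_j(s)\operatorname{sgn}(r-1)^j\right)\nu\right].
$$
The factors in parentheses are nonnegative if $c_K$ is small enough. When we integrate $(r-1)^l$ against $\nu'-S\nu$, only the term $j=l$ survives the sum over $s$. It contributes $\gamma_l\nu(|r-1|^l)=b_l$. ∎

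**Lemma 2.** *For all $K$, $\theta$, and $c>0$, there is a $\delta\in(0,1]$ with the following property. Let $k\le K$, and let $\nu_0,\nu_1\ge0$ have mass at most one. Suppose that for $0\le j\le k$ we have $\nu_1(|r-1|^j)\ge c$ and*
$$
|\nu_0(r^j)-\nu_1(r^j)|\le\delta(1+\nu_1(r^j)). \tag{2}
$$
*Then some measure $\nu'\ge(1-\theta)\nu_1$ has exactly the same moments of orders $0,\ldots,k$ as $T\nu_0$.*

*Proof.* Let $\Delta_j=(\nu_0-\nu_1)((r-1)^j)$. Expand the power, and use $r^l\le2^j(1+|r-1|^j)$ for $l\le j$. For $j\le k$, this gives
$$
|\Delta_j|\le C_K\delta\bigl(1+\nu_1(|r-1|^j)\bigr)\le C_K\delta(1+1/c)\,\nu_1(|r-1|^j).
$$
The operator $T$ multiplies the $j$th moment about $1$ by a number $t_j\in(0,1]$. For small $\delta$, Lemma 1 applies to $\theta\nu_1$, with $b_j=t_j\Delta_j$ for $j\le k$ and $b_j=0$ otherwise. Add $(1-\theta)\nu_1$ to the resulting measure. For $j\le k$, the sum has $j$th moment about $1$ equal to
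$$t_j\nu_1((r-1)^j)+t_j\Delta_j=(T\nu_0)((r-1)^j).\qquad∎$$

### 3.2 The Tester

Suppose that some symbols, called *cells*, each have $q$-mass $1/N$, and let $r_c$ be the likelihood ratio of cell $c$. Draw $\operatorname{Poi}(\lambda N)$ samples from $p$, where $\lambda\le1$. Define
$$
Z_j=\frac{j!}{N\lambda^j}\,\#\{\text{cells seen exactly $j$ times}\},
\qquad
\nu=\frac1N\sum_ce^{-\lambda r_c}\delta_{r_c}.
$$
We call $\nu$ the *damped measure*. Since $1-e^{-\lambda r}\le\lambda r$, damping removes mass at most $\lambda$.

Call a measure $\nu'$ *consistent to order $k$* if
$$|Z_j-\nu'(r^j)|\le\tfrac\delta4(1+\nu'(r^j))\qquad(0\le j\le k).$$

**Lemma 3.** *The true damped measure is consistent to order $k$, except with probability at most $16(k+1)!/(\delta^2N\lambda^k)$. Any two consistent measures satisfy (2).*

*Proof.* The cell counts are independent $\operatorname{Poi}(\lambda r_c)$ variables. Thus $\mathbf EZ_j=\nu(r^j)$ and $\operatorname{Var}Z_j\le j!\,\nu(r^j)/(N\lambda^j)$. Chebyshev's inequality and a union bound give the first claim.

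If $a,a'$ are the $j$th moments of two consistent measures, then $|a-a'|\le\frac\delta4(2+2a+|a-a'|)$. Rearranging gives the second claim. ∎

> **Algorithm 1.** Let $N=n/\theta$ and $\lambda=(C/N)^{1/k}$.
>
> 1. Give symbol $i$ exactly $\lfloor(1-\theta)Nq_i\rfloor$ cells. Define a channel that sends $i$ to each of its cells with probability $1/(Nq_i)$, and otherwise to a common junk symbol.
> 2. Pass $\operatorname{Poi}(\lambda N)$ samples through this channel and compute $Z_0,\ldots,Z_k$.
> 3. Accept if and only if some $p'$ with $d_1(p',q)\le\varepsilon_1$ has a damped measure consistent to order $k$.

*Proof of Theorem 5.* By continuity, there is a $c_0\in(0,1]$ such that $d_2\ge\varepsilon_2/2$ implies $d_{\rm TV}\ge c_0$. Choose $\theta$ so that
$$
3\theta\le c_0^k/2,\qquad \omega(2\theta)\le\varepsilon_2/2,\qquad \omega(2\theta)+\omega(4\theta)<\varepsilon_2-\beta_k.
$$
Take $\delta$ from Lemma 2 with $K=k$ and $c=c_0^k/2$. Take $C$ so that the failure probability in Lemma 3 is at most $0.1$. By padding the domain, we may assume $\lambda\le\theta$. The expected number of samples is $O(n^{1-1/k})$.

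Condition on the true damped measure being consistent. A close pair is then accepted.

Suppose that a far pair $(p,q)$ is accepted because of a close pair $(p',q)$. The junk symbol has $q$-mass in $[\theta,2\theta]$. The images of the two pairs are therefore laws $\mu_1$ and $\mu_0$, respectively. Here $\mu_0$ is close, and $d_2(\mu_1)\ge\varepsilon_2-\omega(2\theta)$.

Their damped measures $\nu_b\le\mu_b$ have mass at least $1-3\theta$ and satisfy (2). For $1\le j\le k$, Jensen's inequality gives
$$
\nu_1(|r-1|^j)\ge\mu_1((1-r)_+^j)-3\theta\ge c_0^k/2.
$$
The same lower bound holds for $j=0$. Let $\nu'$ be given by Lemma 2, and put
$$
\mu_0'=T\mu_0,\qquad \mu_1'=\nu'+T(\mu_0-\nu_0).
$$
These measures have equal moments of orders $0,\ldots,k$, so both are laws. The first is close by Fact 1.

Both $\mu_1'$ and $\mu_1$ dominate $(1-\theta)\nu_1$, which has mass at least $1-4\theta$. Therefore
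$$\beta_k\ge d_2(\mu_1')\ge\varepsilon_2-\omega(2\theta)-\omega(4\theta)>\beta_k,$$
a contradiction. ∎

## 4 Upper Bounds Based on Estimation

We use the following published result [VV11b, JHW18]. For each fixed $\delta>0$, the total variation distance between two unknown distributions on $s$ symbols can be estimated within $\delta$, with probability at least $2/3$, from $O(s/\log s)$ samples of each. Taking medians raises the success probability to any constant below one.

### 4.1 All Separated Problems

**Theorem 6.** *If $\varepsilon_2>\beta_*$, then $O(n/\log n)$ samples suffice for equivalence testing, and hence for identity testing.*

**Lemma 4.** *Fix $\theta>0$, and let $G$ be a known set of at most $s$ symbols, where $s\ge2$. With $O(s/\log s)$ samples, the function $h(t)=\sum_{i\in G}\min\{p_i,tq_i\}$ can be estimated within $\theta(1+t)$, simultaneously for all $t\ge0$, with probability $0.9$.*

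*Proof.* The function $h$ is $1$-Lipschitz and takes values in $[0,1]$. It therefore suffices to estimate it within $\theta/2$ on a fixed finite grid in $(0,1/\theta]$.

Send samples outside $G$ to a new symbol, using different new symbols for $p$ and $q$. If $t\le1$, also send each $q$-sample to its new symbol with probability $1-t$. The resulting total variation distance is $1-h(t)$. If $t>1$, instead retain each $p$-sample with probability $1/t$. The distance is then $1-h(t)/t$. Apply the quoted estimator at every grid point. ∎

*Proof of Theorem 6.* Take $G=[n]$, so that $h(t)=\mu_{p,q}(\min\{r,t\})$. Accept if some close pair fits the estimate within $\theta(1+t)$ for all $t$. When estimation succeeds, close pairs are accepted, and every accepted pair has $d_2\le\beta_*+\omega(2\theta)$. This is less than $\varepsilon_2$ for small $\theta$. ∎

If only equal pairs are close, we use the tester of [CDVV14] instead. It distinguishes $p=q$ from $d_{\rm TV}\ge c$ with $O(n^{2/3})$ samples, for any fixed $c>0$. By continuity, far pairs satisfy such a bound. This completes the upper bounds in Theorems 1 and 2.

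### 4.2 A Fixed Reference Distribution

Assume the setting of Theorem 4. A **witness** for a profile $w$ consists of measures $\mu_0^k,\mu_1^k\ge0$ of mass $w_k$, for $k\in\{1,\ldots,K,\infty\}$, such that:

- $\mu_b=\sum_k\mu_b^k$ is a law for $b=0,1$, and $\mu_0$ is close;
- $\mu_0^k$ and $\mu_1^k$ share their first $k$ moments for $k\le K$;
- $\mu_0^\infty=\mu_1^\infty$.

We define $\beta(w)$ as the supremum of $d_2(\mu_1)$ over witnesses.

**Lemma 5.** *The function $\beta(w)$ is uniformly continuous.*

*Proof.* Suppose $\|w-w'\|_\infty\le\theta^2$, and take a witness for $w'$. Keep a $1-\theta$ fraction of each block with $w'_k\ge\theta$, and nothing from the other blocks. Block $k$ now has mass at most $w_k$.

The removed mass lies between $\theta$ and $(K+2)\theta$, and has the same mean on both sides. Fill each block up to mass $w_k$ with an atom at this mean. By Jensen's inequality, $d_f(\mu_0)$ does not increase, so we obtain a witness for $w$. Hence $\beta(w)\ge\beta(w')-\omega((K+2)\theta)$. Now exchange $w$ and $w'$. ∎

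*Proof of Theorem 4(1).* Fix a small $\theta>0$. In this proof, constants in $O(\theta)$ depend only on $K$. Choose $a\in(0,1)$ so that $\rho=(\delta_{1-a}+\delta_{1+a})/2$ is close. Take $\delta$ from Lemma 2 with $c=\theta a^K$.

**The test.** For $2\le k\le K$, split the symbols of order $k$ into cells as in Algorithm 1, using $N_k=m^{k/(k-1)}/\theta$. These symbols satisfy $1/N_k\le\theta q_i$. Retain each other symbol of positive $q$-mass with probability $1-\theta$. Send everything else to one junk symbol, which again has $q$-mass in $[\theta,2\theta]$.

Draw $\operatorname{Poi}(C'm)$ samples. Then $\lambda_k=C'm/N_k$ satisfies $N_k\lambda_k^k=(C')^k\theta^{k-1}$. Also $\lambda_k\le\theta/K$ once $m$ is large enough.

Let $\nu^k$ be the damped measure of block $k$ for $2\le k\le K$. Let $\nu^1$ and $\nu^\infty$ be the undamped measures of the retained symbols of those orders. The total mass of these measures is at least $1-3\theta$, and each mass is within $3\theta$ of the corresponding entry of $w=w(q,m)$.

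We collect three kinds of estimates:

- For $2\le k\le K$, we use the statistics $Z_0,\ldots,Z_k$ of block $k$.
- The mass of $\nu^1$ is known. We estimate the probability $\nu^1(r)$ within $\delta/4$ using $O(\delta^{-2})$ samples.
- There are at most $m\log m$ symbols of order $\infty$. We apply Lemma 4 to them, using $O(m)$ samples.

For large $C'$, all estimates meet their guarantees with probability at least $0.8$. Accept if some $p'$ close to $q$ fits all the estimates within these guarantees. On the good event, close pairs are accepted.

**Soundness.** Suppose a far pair is accepted on the good event. Use subscript $1$ for its image under the channel, and subscript $0$ for the image of the fitting close pair. Then $\nu_0^k,\nu_1^k$ satisfy (2) to order $k$ for each $k\le K$, and $\|\nu_0^\infty-\nu_1^\infty\|\le2\theta$. Put
$$
\tilde\nu_b^k=(1-K\theta)\nu_b^k+\theta\rho\quad(k\le K),\qquad
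\xi=(1-K\theta)\Bigl(\mu_0-\sum_{k\le K}\nu_0^k\Bigr).
$$
Lemma 2 gives measures $\hat\nu^k\ge(1-\theta)\tilde\nu_1^k$ that match $T\tilde\nu_0^k$ to order $k$.

Use $(T\tilde\nu_0^k,\hat\nu^k)$ as block $k$, and $(T\xi,T\xi)$ as block $\infty$. The first components sum to
$$T\bigl((1-K\theta)\mu_0+K\theta\rho\bigr).$$
This law is close, by Fact 1 and the linearity of $d_f$ in the law. We thus have a witness for a profile $w'$ within $O(\theta)$ of $w$.

The second components sum to a law that dominates
$$(1-\theta)(1-K\theta)\Bigl(\sum_{k\le K}\nu_1^k+\nu_0^\infty\Bigr).$$
This measure has mass $1-O(\theta)$ and is within $O(\theta)$ of $\mu_1$ in our seminorm. Hence $\beta(w')\ge\varepsilon_2-\omega(O(\theta))$. If $\theta$ is small enough in terms of $\eta$, Lemma 5 contradicts $\varepsilon_2\ge\beta(w)+\eta$. ∎

## 5 Lower Bounds

### 5.1 Some Facts about Moment Matching

The first two lemmas are standard, and we include their proofs.

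**Lemma 6.** *For each $b\in\{0,1\}$, consider a random nonnegative vector $\tilde p$, together with a vector $\tilde q$ in the case of equivalence testing. Suppose that with probability at least $0.99$ the total masses lie in $[1/2,2]$ and the normalized pair is close (if $b=0$) or far (if $b=1$).*

*Generate conditionally independent counts $\operatorname{Poi}(M\tilde p_i)$, and likewise for $\tilde q$. If the two distributions of the counts are within total variation distance $0.1$, and $M$ exceeds an absolute constant, then $M/4$ samples do not suffice.*

*Proof.* Given the vectors, randomly ordering the counted symbols produces a Poisson number of independent samples from each normalized distribution. With probability at least $0.98$, the pair satisfies the intended hypothesis and at least $M/4$ samples of each are available. A tester would distinguish the two cases with advantage at least $1/3-0.04>0.1$. ∎

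**Lemma 7.** *Let two probability measures on $\{x,y\ge0:\ x+y\le R\}$ agree on polynomials of total degree at most $L$. If $\zeta=2e\lambda R/(L+1)\le1/2$, then the corresponding mixtures of $\operatorname{Poi}(\lambda x)\otimes\operatorname{Poi}(\lambda y)$ are within total variation distance $2\zeta^{L+1}$.*

*Proof.* Expand $e^{-\lambda(x+y)}(\lambda x)^a(\lambda y)^b/(a!\,b!)$ in powers of $\lambda$. Terms of degree at most $L$ cancel between the mixtures. Summed over $a,b$, the absolute values of the degree-$j$ terms equal $(2\lambda(x+y))^j/j!$. The distance is therefore at most $\sum_{j>L}(2\lambda R)^j/j!\le\sum_{j>L}\zeta^j$. ∎

Taking $y=0$ gives the one-dimensional version. The next lemma lets us increase the number of matched moments.

**Lemma 8.** *Fix $K\ge1$ and $B>0$. For sufficiently large $A$ and any $L\ge1$, put*
$$Y=\{1,\ldots,K+1\},\qquad X=\{A/2\}\cup\{Aj^2:1\le j\le L\}.$$
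*Let $\ell_z$ be the Lagrange basis on $X\cup Y$, and let $\ell_y^0$ be the Lagrange basis on $Y$. Uniformly in $L$, $A$, and $|r|\le B$,*
$$
\ell_y(r)=\ell_y^0(r)+O(1/A)\quad(y\in Y),\qquad \sum_{x\in X}x^{K+1}|\ell_x(r)|=O(1).
$$

*Proof.* We have $\sum_{x\in X}1/x\le4/A$. The first estimate follows from
$$\ell_y(r)=\ell_y^0(r)\prod_{x\in X}\frac{1-r/x}{1-y/x}.$$
For $x\in X$, write
$$
\ell_x(r)=\prod_{y\in Y}\frac{r-y}{x-y}\ \prod_{x'\in X\setminus\{x\}}\frac{1-r/x'}{1-x/x'}.
$$
The first product is $O(x^{-K-1})$, and the numerator of the second is $O(1)$. For $x=A/2$, its denominator is at least $\prod_{j\ge1}(1-1/(2j^2))>0$. For $x=Aj^2$, its denominator has absolute value
$$
(2j^2-1)\prod_{i\le L,\ i\ne j}\left|1-\frac{j^2}{i^2}\right|
=(2j^2-1)\frac{(L-j)!\,(L+j)!}{2(L!)^2}\ge\frac{j^2}2.
$$
Summing over $j$ proves the second estimate. ∎

### 5.2 Identity Testing

*Proof of the lower bounds in Theorem 1.* Suppose $\varepsilon_2<\beta_{k-1}$. Fix laws $\mu_0,\mu_1$ with the same first $k-1$ moments, such that $\mu_0$ is close and $d_2(\mu_1)>\varepsilon_2$. Choose $\theta\in(0,1)$ with $d_2(D_{1-\theta}\mu_1)>\varepsilon_2$.

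Let $q$ be uniform on $[n]$. In case $b$, draw $r_1,\ldots,r_n$ independently from $\mu_b$, and put
$$\tilde p_i=\frac{(1-\theta)r_i+\theta}{n},\qquad z=\sum_i\tilde p_i,\qquad p=\tilde p/z.$$
In probability, $z\to1$ and the empirical measure $\hat\mu$ of the $r_i$ converges atomwise to $\mu_b$. For $b=1$, Proposition 1 shows that the pair is far with probability tending to one.

For $b=0$, let $s=(1-\theta)/z$. With probability tending to one, $s\hat\mu\le\mu_0$. On this event, we obtain $(p,q)$ from $\mu_0$ by a channel. Represent $\mu_0$ by the pair with masses $x\mu_0(\{x\})$ and $\mu_0(\{x\})$ on each atom $x$. Send $x$ to each $i$ with $r_i=x$ with probability $s/(n\mu_0(\{x\}))$. With the remaining probability, output a uniform symbol.

The second distribution becomes $q$. Writing $\bar r$ for the average of the $r_i$, the first becomes
$$\frac{sr_i+1-s\bar r}{n}=\frac{(1-\theta)r_i+\theta}{nz}=p_i.$$
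Thus $(p,q)$ is close.

For $M=cn^{1-1/k}$, Lemma 7 bounds the distance between the count distributions by $O(n(M/n)^k)=O(c^k)$. Taking $c$ small, Lemma 6 gives $\Omega(n^{1-1/k})$.

If $\varepsilon_2<\beta_\infty$, this argument applies to every $k$, which gives $n^{1-o(1)}$. ∎

### 5.3 The Necessity of $\chi^2$

*Proof of Theorem 3.* Suppose $\chi^*=\infty$. Then there are close *laws* of arbitrarily large $\chi^2$-divergence. Indeed, if a close pair puts $p$-mass $a>0$ outside the support of $q$, the junk channel of Section 2 gives a close law with second moment at least $a^2/\theta$.

Fix $k\ge2$, $\theta\in(0,1)$, and any law $\mu_1$. For every law $\mu$ and every $j\ge2$,
$$\mu(|r-1|^j)\ge d_{\chi^2}(\mu)^{j/2}.$$
We can therefore choose a close law $\mu$ so that Lemma 1, with $K=k$, applies to $\theta\mu$ and
$$b_0=b_1=0,\qquad b_j=-(1-\theta)\mu_1((r-1)^j)\quad(2\le j\le k).$$
Let $\nu'$ be the resulting measure. The laws
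$$(1-\theta)\delta_1+\theta S\mu\qquad\text{and}\qquad(1-\theta)\mu_1+\nu'$$
share their first $k$ moments. The first is close by Fact 1, since $\delta_1=D_0\mu$. The second is within $\theta$ of $\mu_1$. Hence $\beta_k\ge d_2(\mu_1)-\omega(\theta)$, which proves $\beta_k=\beta_1$.

Now suppose $\chi^*<\infty$. The second moment determines $\chi^2$, which gives the upper bound on $\beta_2$. Conversely, let $d_{\chi^2}(\mu_1)\le\chi^*$ and $s<1$. The $\chi^2$-divergence of $D_s\mu_1$ is zero or less than $\chi^*$. It therefore equals that of $D_{s'}\mu_0$ for some close law $\mu_0$ and some $s'$. Letting $s\to1$ proves the formula.

Finally, if $\mu(r^2)\le1+\chi^*$ and $t=2(1+\chi^*)$, then
$$1-d_{\rm TV}(\mu)=\mu(\min\{r,1\})\ge\frac{\mu(r-r^2/t)}t\ge\frac1{2t}.$$
Thus $\beta_2<1$ for total variation. The last assertion follows from Theorem 5 and Section 5.2. ∎

### 5.4 A Fixed Reference Distribution

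*Proof of Theorem 4(2).* Suppose the statement fails. Then there is a sequence of instances $(q,m)$ with $m\to\infty$, $\max_iq_i\to0$, and $\beta(w(q,m))\ge\varepsilon_2+\eta$, which are testable with $o(m)$ samples. Pass to a subsequence whose profiles converge to some $w$.

By Lemma 5, there is a witness for $w$ with $d_2(\mu_1)>\varepsilon_2$. Apply $D_s$ to all its blocks, with $s<1$ close to one. We obtain a fixed witness with
$$d_f(\mu_0)<\varepsilon_1,\qquad d_2(\mu_1)>\varepsilon_2,$$
whose atoms lie in $(0,B]$ for some $B$.

**Matching more moments.** The signed measure $\sigma=\mu_1^K-\mu_0^K$ annihilates polynomials of degree at most $K$. Take $L=\lceil\log m\rceil$ in Lemma 8, and define
$$\tau=\sum_{z\in X\cup Y}\sigma(\ell_z)\,\delta_z.$$
By interpolation, $\tau$ and $\sigma$ agree on polynomials of degree at most $L$. Hence so do the nonnegative measures
$$\mu_0^K+\tau^+\qquad\text{and}\qquad\mu_1^K+\tau^-. \tag{3}$$
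Since $\sigma(\ell_y^0)=0$, Lemma 8 gives $|\tau|(Y)=O(1/A)$ and $\int_Xr^{K+1}\,d|\tau|=O(1)$. Put $f^*(r)=\max\{f(r/2),f(2r)\}$. By (1),
$$\sup_L\int(1+r+f^*(r))\,d|\tau|\longrightarrow0\qquad\text{as }A\to\infty. \tag{4}$$

**The priors.** In case $b$, set $\tilde p_i=q_ir_i$ with independent $r_i$, chosen according to the order $k$ of symbol $i$:

- If $w_k=0$, set $r_i=1$.
- If $w_k>0$ and $k\ne K$, draw $r_i$ from $\mu_b^k/w_k$.
- If $w_k>0$ and $k=K$, draw $r_i$ from the normalization of the corresponding measure in (3). Call $i$ *exceptional* if the draw comes from the component $\tau^\pm$.

Fix $\gamma>0$, and then a sufficiently large $A$. For all late terms of the sequence, the following two bounds hold together with probability at least $0.99$:
$$
\sum_{i\text{ exceptional}}q_i(1+r_i+f^*(r_i))\le\gamma,\qquad
|\hat\mu-\mu_b|(1)\le\gamma,
$$
where $\hat\mu=\sum_{i\text{ not exceptional}}q_i\delta_{r_i}$. The first follows from (4) and Markov's inequality. For the second, $\hat\mu$ is supported on a fixed finite subset of $(0,\infty)$. Its expectation is arbitrarily close to $\mu_b$, and each weight has variance at most $\max_iq_i$.

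On this event, $z=\sum_i\tilde p_i=1+O(\gamma)$, with a constant independent of $A$. The normalized pair has a law within $O(\gamma)$ of $\mu_b$. By convexity, $f(r/z)\le f^*(r)$, so its $f$-divergence is at most $\int f(r/z)\,d\hat\mu+\gamma$. This tends to $d_f(\mu_b)$ as $\gamma\to0$. Fix $\gamma$ small enough that the pair is close for $b=0$ and far for $b=1$.

**Indistinguishability.** Let $M=cm$ for a small constant $c$. Symbols of order $\infty$, and symbols in blocks with $w_k=0$, have identical priors in the two cases.

A symbol of order $k<K$ satisfies $m^{k+1}q_i^k<1$. By Lemma 7, these symbols contribute at most
$$O\Bigl(\sum_{i\text{ of order }k}(cmq_i)^{k+1}\Bigr)=O(c^{k+1})$$
to the total variation distance between the counts.

For a symbol of order $K$, we have $q_i<1/(m\log m)$ and $r_i\le AL^2$. The parameter in Lemma 7 satisfies
$$\zeta_i\le2ecAmq_iL\le4ecA\le e^{-2}$$
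for small $c$. These symbols contribute at most $2e^{-2L}\sum_i\zeta_i=O(L/m)$.

Lemma 6 now shows that $cm/4$ samples do not suffice, a contradiction. ∎

*Proof of Corollary 1.* Take $q$ uniform and $m=\lfloor n/(2\log n)\rfloor$. For large $n$, every symbol has order $K$, so $\beta(w(q,m))=\beta_K$. Theorem 4 gives $\Omega(n/\log n)$ whenever $\varepsilon_2<\beta_K$, and Theorem 6 gives the matching upper bound when also $\varepsilon_2>\beta_*$. If $\beta_k<\beta_K$ for some $k$, a threshold between the two would contradict Theorem 5. ∎

### 5.5 Equivalence Testing

*Proof of the lower bounds in Theorem 2.* A disjointly supported pair has measure $\delta_0$, and
$$\|\mu_{p,q}-\delta_0\|\le\sum_i\min\{p_i,q_i\}.$$
Since $\varepsilon_2<\beta_1$, we can fix $\theta\in(0,1/2)$ such that every pair with $\sum_i\min\{p_i,q_i\}\le3\theta$ is far.

**Case 1: some unequal pair is close.** Map that pair to two symbols according to whether $p_i>q_i$, and flip the result with probability $1/4$. This gives a close pair with positive reference masses $q_-,q_+$ and likelihood ratios $0<r_-<1<r_+<\infty$.

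Every pair $(p',q')$ with $r_-q'_i\le p'_i\le r_+q'_i$ for all $i$ is its image under the channel
$$
\Pr[i\mid+]=\frac{p'_i-r_-q'_i}{q_+(r_+-r_-)},\qquad
\Pr[i\mid-]=\frac{r_+q'_i-p'_i}{q_-(r_+-r_-)}.
$$
All such pairs are therefore close. Choose $\kappa\in(0,1)$ so that $\Gamma=(1+\kappa)/(1-\kappa)$ satisfies $[\Gamma^{-2},\Gamma^2]\subseteq[r_-,r_+]$.

We construct priors for $(x,y)=(n\tilde p_i,n\tilde q_i)$. Introduce coordinates $u,v$ by
$$x+y=u+v,\qquad x-y=\kappa(u-v).$$
The cone $u,v\ge0$ consists of the nonnegative points with $\Gamma^{-1}y\le x\le\Gamma y$. Put $R=(1+(1-\theta)(\kappa^{-2}-1))/\theta$. In the coordinates $(x,y)$, define
$$
\pi_0=\delta_{(1,1)},\qquad
\pi_1=\frac{1-\theta}2\bigl(\delta_{(2,0)}+\delta_{(0,2)}\bigr)+\frac\theta R\delta_{(R,R)}+\Bigl(\theta-\frac\theta R\Bigr)\delta_{(0,0)}.
$$
Both are probability measures with mean $(1,1)$. Moreover,
$$\pi_1(uv)=(1-\theta)(1-\kappa^{-2})+\theta R=1=\pi_0(uv).$$
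Thus $\sigma=\pi_1-\pi_0$ annihilates $1,u,v,uv$. Also $\pi_1(\min\{x,y\})=\theta$.

Apply Lemma 8 with $K=1$ and $L=\lceil\log n\rceil$, where $B$ bounds $|u|$ and $|v|$ on the support of $\sigma$. In the coordinates $(u,v)$, set
$$\tau=\sum_{a,b\in X\cup Y}\sigma\bigl(\ell_a(u)\ell_b(v)\bigr)\,\delta_{(a,b)}.$$
This measure is supported in the cone, and agrees with $\sigma$ on polynomials of total degree at most $L$.

For $a,b\in Y$, its weight is $O(1/A)$, because $\sigma$ annihilates $\ell_a^0(u)\ell_b^0(v)$. For the other weights, Lemma 8 gives, on $[-B,B]$,
$$\sum_{a\in X}(1+a)|\ell_a|=O(1/A),\qquad \sum_{a\in X\cup Y}(1+a)|\ell_a|=O(1).$$
Consequently $\int(1+x+y)\,d|\tau|=O(1/A)$.

Draw the points $(x_i,y_i)$ independently from the normalization of $\pi_0+\tau^+$ in the close case, and from that of $\pi_1+\tau^-$ in the far case. These priors match to degree $L$. For a large constant $A$, they are supported on $x+y\le2AL^2$. By Chebyshev's inequality, both total masses are $1+O(1/A)+o(1)$ with probability tending to one.

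In the first case, all points lie in the cone, and so does their sum. The normalized likelihood ratios lie in $[\Gamma^{-2},\Gamma^2]$, so the pair is close. In the second case, with probability tending to one,
$$\sum_i\min\{\tilde p_i,\tilde q_i\}\le\theta+O(1/A)+o(1).$$
The normalized pair is therefore far if $A$ is large enough.

Take $M=cn/L$ with $4ecA\le e^{-2}$. By Lemma 7, the count distributions are within $2ne^{-2L}=o(1)$. Lemma 6 gives $\Omega(n/\log n)$.

**Case 2: only equal pairs are close.** We verify that the known construction with heavy and light symbols [BFRSW13, Val11, DK16] covers every $\varepsilon_2<\beta_1$. Let $M=cn^{2/3}$ and $\lambda=M/n$.

Make each symbol heavy independently with probability $\theta\lambda$, in which case $\tilde p_i=\tilde q_i=1/M$. Each other symbol receives $(1/n,1/n)$ in the close case. In the far case it receives $(2/n,0)$ or $(0,2/n)$, with equal probability. In probability, the total masses tend to $1+\theta$, and $\sum_i\min\{\tilde p_i,\tilde q_i\}$ tends to $\theta$ in the far case.

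For a light symbol, the two probabilities of a count pair $(a,b)$ agree when $a+b\le1$. Otherwise they differ by at most $(2\lambda)^{a+b}/(a!\,b!)$. The heavy component contributes $\theta\lambda e^{-2}/(a!\,b!)$ in both cases. The $\chi^2$-divergence for one symbol is therefore $O(\lambda^3/\theta)$.

For all $n$ symbols, the divergence is at most $\exp(O(c^3/\theta))-1$. Taking $c$ small, Lemma 6 gives $\Omega(n^{2/3})$. ∎

## References

- [ADK15] J. Acharya, C. Daskalakis, G. Kamath. Optimal testing for properties of distributions. NIPS, 2015.
- [AOST17] J. Acharya, A. Orlitsky, A. T. Suresh, H. Tyagi. Estimating Rényi entropy of discrete distributions. *IEEE Trans. Inf. Theory*, 2017.
- [BFRSW13] T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith, P. White. Testing closeness of discrete distributions. *J. ACM*, 2013.
- [BKS01] Z. Bar-Yossef, R. Kumar, D. Sivakumar. Sampling algorithms: lower bounds and applications. STOC, 2001.
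- [Bla51] D. Blackwell. Comparison of experiments. Second Berkeley Symposium, 1951.
- [CDVV14] S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA, 2014.
- [CJKL22] C. Canonne, A. Jain, G. Kamath, J. Li. The price of tolerance in distribution testing. COLT, 2022.
- [DK16] I. Diakonikolas, D. Kane. A new approach for testing properties of discrete distributions. FOCS, 2016.
- [DKW18] C. Daskalakis, G. Kamath, J. Wright. Which distribution distances are sublinearly testable? SODA, 2018.
- [Gol16] O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. ECCC, 2016.
- [JHW18] J. Jiao, Y. Han, T. Weissman. Minimax estimation of the $L_1$ distance. *IEEE Trans. Inf. Theory*, 2018.
- [KMWB25] L. Kania, T. Manole, L. Wasserman, S. Balakrishnan. Testing imprecise hypotheses. arXiv:2510.20717.
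- [RRSS09] S. Raskhodnikova, D. Ron, A. Shpilka, A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. *SIAM J. Comput.*, 2009.
- [Val11] P. Valiant. Testing symmetric properties of distributions. *SIAM J. Comput.*, 2011.
- [VV11a] G. Valiant, P. Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. STOC, 2011.
- [VV11b] G. Valiant, P. Valiant. The power of linear estimators. FOCS, 2011.
- [VV17] G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.*, 2017.
- [Wan26] Q. Wang. Settling the sample complexity of Rényi entropy estimation. arXiv:2610.10389.
- [WY16] Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory*, 2016.
- [Zha26] X. Zhang. Tilt and hide: instance-optimal identity testing at every distance and confidence level. arXiv:2612.38951.

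## A Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Let $\varrho$ be the distribution of $p_i/(p_i+q_i)$ under $(p+q)/2$. It has mean $1/2$. Define $\varrho'$ in the same way for the second pair. For $u=t/(1+t)$ and $\Lambda_u(x)=\min\{(1-u)x,u(1-x)\}$,
$$\frac{\mu(\min\{r,t\})}{1+t}=2\varrho(\Lambda_u).$$
A $1$-Lipschitz function on $[0,1]$ is within $1/J$ of its linear interpolant at the multiples of $1/J$. The interpolant is an affine function plus $\sum_{j=1}^{J-1}c_j\Lambda_{j/J}$, with $|c_j|\le2$. By Kantorovich duality,
$$W_1(\varrho,\varrho')\le2/J+J\|\mu-\mu'\|.$$

Let $\gamma(x,x')$ be an optimal coupling. On its support, consider the pairs
$$\bigl(2\gamma x,\ 2\gamma(1-x)\bigr)\qquad\text{and}\qquad\bigl(2\gamma x',\ 2\gamma(1-x')\bigr).$$
Their measures are $\mu$ and $\mu'$, and their corresponding distributions are at total variation distance $W_1(\varrho,\varrho')$. The claim follows from continuity by choosing $J$ large and then $\|\mu-\mu'\|$ small. ∎

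*Proof of Proposition 2.* If both limits are finite, then $\phi(x)=(1-x)f(x/(1-x))$ extends continuously to $[0,1]$, and
$$d_f(p,q)=\sum_i(p_i+q_i)\,\phi\Bigl(\frac{p_i}{p_i+q_i}\Bigr).$$
Replacing $\phi$ by a Lipschitz function uniformly within $\eta$ changes this sum by at most $2\eta$. The new summand is a Lipschitz function of $(p_i,q_i)$. This proves continuity.

If $f(r)/r\to\infty$, then $p=(1-\delta,\delta)$ and $q=(1,0)$ are at infinite distance. If $f(0)=\infty$, exchange $p$ and $q$. In either case, distinguishing this $p$ from $q$ takes $\Omega(1/\delta)$ samples, and $\delta>0$ is arbitrary. This is the argument used for KL in [DKW18]. ∎

## B Two Examples

**Every exponent occurs.** Fix $k\ge2$ and let $f(r)=r^k-1-k(r-1)$. Let $g$ equal $f$ on $[0,2]$ and follow its tangent line beyond $2$. Take $d_1=d_f$ and $d_2=d_g$. Let $\mu_0$ be uniform on $\{0,2/k,\ldots,2\}$, and set $\varepsilon_1=\mu_0(f)$.

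Since $g\le f$ and the first $k$ moments determine $d_f$, we have $\beta_k\le\varepsilon_1$. Now add to $\mu_0$ a small positive multiple of
$$\sum_{j=0}^k(-1)^{k-j}\binom kj\delta_{2j/k}.$$
This preserves the moments of order below $k$ and increases $d_g$. Hence $\beta_{k-1}>\varepsilon_1\ge\beta_k$.

**Total variation with a fixed reference.** Take $d_1=d_2=d_{\rm TV}$ and $K=1$. In any witness, block $\infty$ contributes at most $\varepsilon_1$ to $\mu_1((1-r)_+)$, and block $1$ contributes at most $w_1$. Thus $\beta(w)\le\min\{1,\varepsilon_1+w_1\}$.

For the converse, let $0<w_1<1$ and $a=\min\{\varepsilon_1,1-w_1\}$. On the close side, give block $\infty$ the ratio $1-a/(1-w_1)$ and block $1$ the ratio $1+a/w_1$. On the other side, spread block $1$ over $\{0,R\}$ while preserving its mean. As $R\to\infty$, the total variation distance tends to $a+w_1=\min\{1,\varepsilon_1+w_1\}$. The cases $w_1\in\{0,1\}$ follow from Lemma 5.
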